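\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the interpolation and fixed point theorems for sublogics of $\mathbf{IL}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\CL}{\mathbf{CL}}
\newcommand{\IL}{\mathbf{IL}}
\newcommand{\G}[1]{\mathbf{L#1}}
\newcommand{\J}[1]{\mathbf{J#1}}
\newcommand{\R}[1]{\mathbf{R#1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\seq}[1]{\langle#1\rangle}

\begin{document}

\maketitle

\begin{abstract}
Iwata, Kurahashi and Okawa proved that the sublogic $\IL^-(\J{2}_+, \J{5})$ of the interpretability logic $\IL$ has the Craig interpolation property, and classified twelve sublogics of $\IL$ by their interpolation and fixed point properties.
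We give a short proof of their interpolation theorem, which covers $\IL$ at the same time and also yields Lyndon interpolation.
We then derive the whole classification, using simpler counter models.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

In the provability logic $\GL$, an equation $p \leftrightarrow A(p)$ in which $p$ occurs only under $\Box$ has an explicit solution, by the theorem of de Jongh and Sambin \cite{Sam76}, and the solution is unique \cite{Ber76}.
These facts are called the fixed point property (FPP) and the uniqueness of fixed points (UFP).
Smory\'nski \cite{Smo78} showed how to obtain the first from the second by means of the Craig interpolation property (CIP).

All three properties pass to the interpretability logic $\IL$.
For FPP and UFP this is due to de Jongh and Visser \cite{DeJVis91}, and for CIP to Areces, Hoogland and de Jongh \cite{AHD01}.
Below $\IL$ the answer depends on the axioms.
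Kurahashi and Okawa \cite{KO21} introduced a base logic $\IL^-$.
Adding to it any of the schemata $\J{1}$ and $\J{5}$, and at most one of $\J{4}_+$ and $\J{2}_+$, gives twelve logics, the strongest of which is $\IL$.
Iwata, Kurahashi and Okawa settled the three properties for all twelve, together with the variants $\ell$UFP and $\ell$FPP, in which $p$ may not occur on the right of $\rhd$.

\begin{thm}[Iwata, Kurahashi and Okawa \cite{IKO24}]\label{Thm:Main}
Let $L$ be one of the twelve logics.
\begin{enumerate}
	\item $L$ has $\ell$UFP, and $L$ has UFP if and only if $L \supseteq \IL^-(\J{4}_+)$.
	\item $L$ has $\ell$FPP if and only if $L \supseteq \IL^-(\J{4}_+, \J{5})$.
	\item $L$ has CIP if and only if $L$ has FPP, if and only if $L \supseteq \IL^-(\J{2}_+, \J{5})$.
\end{enumerate}
\end{thm}

The central part of this theorem is CIP for $\IL^-(\J{2}_+, \J{5})$.
The proof in \cite{IKO24}, which adapts that of \cite{AHD01}, builds a model from inseparable pairs of subsets of finite adequate sets.
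Its two existence lemmas require three separate derivations of separating formulas, and a further embedding theorem is used to reach $\IL$.
For $\IL$ there is also a proof-theoretic route: Horvat, Sierra Miranda and Studer \cite{HSS25} obtain even uniform interpolation from cut elimination and cyclic proofs.

Our proof rests on one observation.
For a maximal consistent set $\Gamma$, the relation $(A \land \neg B) \rhd B \in \Gamma$ is a preorder on formulas.
If two such sets agree on the common language, then so do their preorders.
Hence an ideal of one preorder can be copied to the other, simply by closing its common part downwards.
With these matching ideals as labels, the existence lemmas reduce to Lindenbaum's lemma.
No adequate sets or ranks are needed, and the absence of an interpolant is used only once, to choose the root of the model.

Several ingredients are borrowed.
Working with pairs, and passing information between their components through common formulas, comes from \cite{Smo78,AHD01}.
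The use of $(A \land \neg B) \rhd B$ in the absence of $\J{1}$ comes from \cite{KO21,IKO24}.
Recording labels in the worlds goes back to de Jongh and Veltman \cite{DeJVel90}, and our ideals are, up to negation, a variant of the assuring labels of Goris, B\'ilkov\'a, Joosten and Mikec \cite{GBJM20}.
Converse well-foundedness is secured by maximal points in the style of Fine \cite{Fin85}, as in the completeness proofs of Mikec and Vukovi\'c \cite{MV20}.
What we add is the copying of ideals (Lemma \ref{Lem:Copy}) and the resulting construction.

Section \ref{Sec:Prelim} fixes the notation, and Section \ref{Sec:UFP} recalls the standard arguments concerning uniqueness.
Section \ref{Sec:CIP} contains the interpolation proof and depends only on Section \ref{Sec:Prelim}.
Section \ref{Sec:FPP} treats the existence of fixed points.
In Section \ref{Sec:CE} we handle three counter models by a single argument and finish the proof of Theorem \ref{Thm:Main}.
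No result of \cite{IKO24} is assumed.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{$\IL$ and its sublogics}

Formulas are built from propositional variables and $\bot$ by $\to$, $\Box$ and the binary operator $\rhd$.
The other connectives and $\Diamond$ are abbreviations, and $\boxdot A$ stands for $A \land \Box A$.
The operator $\rhd$ binds more strongly than $\to$ and $\leftrightarrow$.
We write $v(A)$ for the set of variables of $A$.

\begin{defn}
The logic $\IL^-$ has as axioms all tautologies and the schemata
\begin{description}
	\item [$\G{2}$] $\Box(A \to B) \to (\Box A \to \Box B)$;
	\item [$\G{3}$] $\Box(\Box A \to A) \to \Box A$;
	\item [$\J{3}$] $(A \rhd C) \land (B \rhd C) \to (A \lor B) \rhd C$;
	\item [$\J{6}$] $\Box A \leftrightarrow (\neg A) \rhd \bot$.
\end{description}
Its rules are Modus Ponens, Necessitation, and
\[
	\R{1}\ \ \frac{A \to B}{C \rhd A \to C \rhd B}, \qquad \R{2}\ \ \frac{A \to B}{B \rhd C \to A \rhd C}.
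\]
\end{defn}

By a \textit{logic} we mean an extension of $\IL^-$ closed under these rules and under substitution.
Every logic contains $\GL$, hence proves $\Box A \to \Box \Box A$, and allows the replacement of provable equivalents.
Additional axiom schemata are listed in parentheses after $\IL^-$, and are taken from the following:
\begin{description}
	\item [$\J{1}$] $\Box (A \to B) \to A \rhd B$;
	\item [$\J{2}_+$] $(A \rhd (B \lor C)) \land (B \rhd C) \to A \rhd C$;
	\item [$\J{4}$] $A \rhd B \to (\Diamond A \to \Diamond B)$;
	\item [$\J{4}_+$] $\Box (A \to B) \to (C \rhd A \to C \rhd B)$;
	\item [$\J{5}$] $\Diamond A \rhd A$.
\end{description}
We take $\IL^-(\J{1}, \J{2}_+, \J{5})$ as the definition of $\IL$, and $\IL^-(\J{1}, \J{2}_+)$ as that of Ignatiev's logic $\CL$.
These are equivalent to the original axiomatizations \cite{KO21}.

\begin{prop}\label{Prop:Basic}\leavevmode
\begin{enumerate}
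	\item $\IL^- \vdash \Box \neg A \leftrightarrow A \rhd \bot$ and $\IL^- \vdash \Box \neg A \to A \rhd B$.
	\item $\IL^- \vdash \Box(A \to B) \to (B \rhd C \to A \rhd C)$.
	\item $\IL^- \vdash A \to A' \lor \Diamond A'$, where $A'$ is $A \land \Box \neg A$.
	\item $\IL^-(\J{2}_+) \vdash (A \rhd B) \land ((B \land \neg C) \rhd C) \to A \rhd C$.
	\item $\IL^-(\J{2}_+) \vdash \J{4}_+$ and $\IL^-(\J{4}_+) \vdash \J{4}$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Use $\J{6}$ and $\R{2}$, and then $\R{1}$.

2. By 1, $\Box(A \to B)$ implies $(A \land \neg B) \rhd C$. Apply $\J{3}$ and $\R{2}$.

3. The formula $A$ implies $A' \lor \Diamond A$, and $\Diamond A$ implies $\Diamond A'$ by $\G{3}$.

4. By $\R{1}$, $A \rhd B$ implies $A \rhd ((B \land \neg C) \lor C)$. Apply $\J{2}_+$.

5. By 1, $\Box(A \to B)$ implies $(A \land \neg B) \rhd B$, so 4 gives $\J{4}_+$.
From $\J{4}_+$ we get $\Box \neg B \to (A \rhd B \to A \rhd \bot)$, which is equivalent to $\J{4}$ by 1.
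\end{proof}

\subsection{$\IL^-$-frames and models}

An \textit{$\IL^-$-frame} consists of a non-empty set $W$, a transitive and conversely well-founded relation $R$ on $W$, and relations $S_w$ on $W$ $(w \in W)$ such that $x S_w y$ implies $w R x$.
In a model on such a frame, $\Box$ is interpreted by $R$, and $w \Vdash A \rhd B$ holds if and only if for every $x$ with $w R x$ and $x \Vdash A$ there is a $y$ with $x S_w y$ and $y \Vdash B$.
We need only soundness, which is checked directly from this definition.

\begin{fact}[See \cite{KO21}]\label{Fact:Sound}
The axioms of $\IL^-$ are valid in every $\IL^-$-frame, and its rules preserve validity. Moreover,
\begin{enumerate}
	\item $\J{1}$ is valid if $w R x$ always implies $x S_w x$;
	\item $\J{4}_+$ is valid if $x S_w y$ always implies $w R y$;
	\item $\J{2}_+$ is valid if the condition in 2 holds and every $S_w$ is transitive;
	\item $\J{5}$ is valid if $w R x R y$ always implies $x S_w y$.
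\end{enumerate}
\end{fact}

\subsection{The fixed point and the Craig interpolation properties}

A formula $A(p)$ is \textit{modalized} in $p$ if $p$ occurs in it only within the scope of $\Box$ or $\rhd$.
It is \textit{left-modalized} in $p$ if, in addition, $p$ does not occur in the right argument of any $\rhd$.
A \textit{fixed point} of $A(p)$ in $L$ is a formula $F$ with $v(F) \subseteq v(A) \setminus \{p\}$ and $L \vdash F \leftrightarrow A(F)$.

\begin{defn}
Let $L$ be a logic.
\begin{enumerate}
	\item $L$ has \textit{FPP} if each $A(p)$ modalized in $p$ has a fixed point in $L$.
	\item $L$ has \textit{UFP} if for each $A(p)$ modalized in $p$ and each fresh variable $q$,
	\begin{equation}\label{Eq:U}
		L \vdash \boxdot(p \leftrightarrow A(p)) \land \boxdot(q \leftrightarrow A(q)) \to (p \leftrightarrow q).
	\end{equation}
	\item \textit{$\ell$FPP} and \textit{$\ell$UFP} are the restrictions of these to left-modalized formulas.
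	\item $L$ has \textit{CIP} if each implication $A \to B$ provable in $L$ has an \textit{interpolant}, that is, a formula $C$ with $v(C) \subseteq v(A) \cap v(B)$, $L \vdash A \to C$ and $L \vdash C \to B$.
\end{enumerate}
\end{defn}

\section{Uniqueness of fixed points}\label{Sec:UFP}

The two lemmas of this section are standard \cite{Smo78,DeJVis91,IKO24}; we include their proofs for completeness.
Call $A(p)$ \textit{guarded} in $L$ if $L \vdash \Box(B \leftrightarrow C) \to (A(B) \leftrightarrow A(C))$ for all $B$ and $C$.

\begin{lem}\label{Lem:Subst}
Suppose that $L \vdash \J{4}_+$, or that $p$ does not occur in the right argument of any $\rhd$ in $A(p)$.
Then $L \vdash \boxdot(B \leftrightarrow C) \to (A(B) \leftrightarrow A(C))$.
If $A(p)$ is also modalized in $p$, then it is guarded in $L$.
\end{lem}
\begin{proof}
We prove both statements by induction on $A$.
The atomic and Boolean cases are clear.
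The first statement for a subformula $D$ gives $L \vdash \Box(B \leftrightarrow C) \to \Box(D(B) \leftrightarrow D(C))$.
Hence $\Box D$ is guarded by $\G{2}$, and $D \rhd E$ is guarded by Proposition \ref{Prop:Basic}.2 and, if $p \in v(E)$, by $\J{4}_+$.
\end{proof}

\begin{lem}\label{Lem:Smo}
If $A(p)$ is guarded in $L$, then (\ref{Eq:U}) holds.
If moreover $L$ has CIP, then $A(p)$ has a fixed point in $L$.
\end{lem}
\begin{proof}
Let $H$ be the antecedent of (\ref{Eq:U}).
Then $L$ proves $H \to (\Box(p \leftrightarrow q) \to (p \leftrightarrow q))$ and $H \to \Box H$.
By $\G{3}$ it proves $H \to \Box(p \leftrightarrow q)$, and (\ref{Eq:U}) follows.

Let $F$ be an interpolant of $\boxdot(p \leftrightarrow A(p)) \land p \to (\boxdot(q \leftrightarrow A(q)) \to q)$.
Then $L \vdash \boxdot(p \leftrightarrow A(p)) \to (p \leftrightarrow F)$.
Substituting $G :\equiv A(F)$ for $p$, we get
\[
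	L \vdash \boxdot(G \leftrightarrow A(G)) \to (G \leftrightarrow F).
\]
So $\Box(G \leftrightarrow A(G))$ implies $\Box(G \leftrightarrow F)$, which implies $A(G) \leftrightarrow G$ since $A$ is guarded.
By L\"ob's rule $L \vdash G \leftrightarrow A(G)$, and therefore $L \vdash G \leftrightarrow F$.
\end{proof}

\begin{cor}\label{Cor:UFP}
Every logic has $\ell$UFP, and has $\ell$FPP if it has CIP.
Every logic containing $\IL^-(\J{4}_+)$ has UFP, and has FPP if it has CIP.
\end{cor}

\begin{prop}\label{Prop:NoUFP}
No sublogic of $\IL^-(\J{1}, \J{5})$ has UFP.
\end{prop}
\begin{proof}
Let $W = \{0, 1\}$, $R = \{\seq{1, 0}\}$, $S_0 = \emptyset$ and $S_1 = \{\seq{0, 0}, \seq{0, 1}\}$.
This frame validates $\J{1}$ and $\J{5}$.
The formula $A(p) :\equiv \top \rhd (p \land \Diamond \top)$ is true at $0$, and is true at $1$ exactly when $p$ is.
Make $p$ true at both points and $q$ true only at $0$.
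Then the formula in (\ref{Eq:U}) is false at $1$.
\end{proof}

\section{The Craig interpolation property}\label{Sec:CIP}

\begin{thm}\label{Thm:CIP}
The logics $\IL^-(\J{2}_+, \J{5})$ and $\IL$ have CIP.
\end{thm}

Throughout this section $L$ is either of these logics, $\vdash$ is provability in $L$, and an \textit{MCS} is a maximal $L$-consistent set of formulas of the full language.

\subsection{Preparations for the proof of Theorem \ref{Thm:CIP}}

For an MCS $\Gamma$, define
\[
	A \leq_\Gamma B :\iff (A \land \neg B) \rhd B \in \Gamma.
\]

\begin{lem}\label{Lem:Order}
Let $\Gamma$ be an MCS, and write $\leq$ for $\leq_\Gamma$.
\begin{enumerate}
	\item If $\vdash A \to B$ or $A \rhd B \in \Gamma$, then $A \leq B$.
	\item If $A \leq C$ and $B \leq C$, then $A \lor B \leq C$.
	\item If $A \rhd B \in \Gamma$ and $B \leq C$, then $A \rhd C \in \Gamma$.
	\item Let $A \leq B$. Then $B \leq C$ implies $A \leq C$, and $B \rhd C \in \Gamma$ implies $A \rhd C \in \Gamma$.
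\end{enumerate}
\end{lem}
\begin{proof}
Clause 1 follows from Proposition \ref{Prop:Basic}.1 and $\R{2}$, clause 2 from $\J{3}$ and $\R{2}$, and clause 3 is Proposition \ref{Prop:Basic}.4.
In both cases of 4 we have $B \leq C$, so $(A \land \neg B) \rhd C \in \Gamma$ by 3.
Now apply $\J{3}$ and $\R{2}$, noting that $A \land \neg C$ implies $(A \land \neg B) \lor (B \land \neg C)$ and that $A$ implies $(A \land \neg B) \lor B$.
\end{proof}

A \textit{$\Gamma$-ideal} is a non-empty set $I$ of formulas which is closed under $\lor$ and downward closed under $\leq_\Gamma$.
For such an $I$, put
\[
	I^\Gamma := \{A : A \rhd B \in \Gamma \text{ for some } B \in I\}.
\]
By Lemma \ref{Lem:Order}.1, $I$ contains every formula that provably implies one of its members, and in particular $\bot$.
By the same clause and $\J{5}$,
\begin{equation}\label{Eq:Ideal}
	\{\Diamond A : A \in I\} \subseteq I^\Gamma \subseteq I.
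\end{equation}
The set $I^\Gamma$ is again a $\Gamma$-ideal: it is closed under $\lor$ by $\R{1}$ and $\J{3}$, and downward closed by Lemma \ref{Lem:Order}.4.

Now fix formulas $A_0$ and $B_0$.
In view of $\J{6}$, we may assume that $\Box$ does not occur in them.
Let $\Phi_1$ and $\Phi_2$ be the sets of subformulas of $A_0$ and $\neg B_0$ respectively, and let $\Phi := \Phi_1 \cup \Phi_2$.
Let $\CC$ be the set of all formulas $C$ with $v(C) \subseteq v(A_0) \cap v(B_0)$.

\begin{defn}\label{Def:Pair}\leavevmode
\begin{enumerate}
	\item A \textit{pair} $\Gamma = (\Gamma_1, \Gamma_2)$ consists of two MCSs with $\Gamma_1 \cap \CC = \Gamma_2 \cap \CC$.
	It is \textit{final} if $A \land \Box \neg A \in \Gamma_1 \cup \Gamma_2$ for some $A \in \Phi$.
	It \textit{omits} $(I_1, I_2)$ if $\Gamma_1 \cap I_1 = \Gamma_2 \cap I_2 = \emptyset$.
	\item A \textit{label} for $\Gamma$ is $I = (I_1, I_2)$, where each $I_i$ is a $\Gamma_i$-ideal and $I_1 \cap \CC = I_2 \cap \CC$.
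	We put $I^\Gamma := (I_1^{\Gamma_1}, I_2^{\Gamma_2})$.
	\item $\Gamma \prec_I \Delta$ means that $I$ is a label for $\Gamma$ and $\Delta$ is a final pair omitting $I^\Gamma$.
\end{enumerate}
\end{defn}

Since $\CC$ is closed under negation, either inclusion between $\Gamma_1 \cap \CC$ and $\Gamma_2 \cap \CC$ implies their equality.

\begin{lem}\label{Lem:Exist}
Let $\Gamma$ be a pair and $\{i, j\} = \{1, 2\}$.
Let $I_1$ be a $\Gamma_1$-ideal and $I_2$ a $\Gamma_2$-ideal with $I_j \cap \CC \subseteq I_i$.
If $A \in \Phi \setminus I_i$, then some final pair $\Delta$ with $A \in \Delta_i$ omits $(I_1, I_2)$.
\end{lem}
\begin{proof}
Let $A' :\equiv A \land \Box \neg A$.
Then $A' \notin I_i$, for otherwise (\ref{Eq:Ideal}) and Proposition \ref{Prop:Basic}.3 would give $A \in I_i$.
So $\{A'\} \cup \{\neg B : B \in I_i\}$ is consistent; extend it to an MCS $\Delta_i$.
The set $\Delta_i \cap \CC$ is closed under $\land$, and is disjoint from $I_j$ because $I_j \cap \CC \subseteq I_i$.
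So $(\Delta_i \cap \CC) \cup \{\neg B : B \in I_j\}$ is consistent; extend it to an MCS $\Delta_j$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{Lem:Copy}
Let $\Gamma$ be a pair, $A \in \Phi$ and $A \rhd B \notin \Gamma_i$.
Then there are $I$ and $\Delta$ such that $\Gamma \prec_I \Delta$, $A \in \Delta_i$ and $B \in I_i$.
\end{lem}
\begin{proof}
By symmetry, let $i = 1$. Put
\[
	I_1 := \{D : D \leq_{\Gamma_1} B\}, \qquad
	I_2 := \{D : D \leq_{\Gamma_2} C \text{ for some } C \in I_1 \cap \CC\}.
\]
By Lemma \ref{Lem:Order}, $I_1$ is a $\Gamma_1$-ideal containing $B$.
Since $I_1 \cap \CC$ is non-empty and closed under $\lor$, the same lemma shows that $I_2$ is a $\Gamma_2$-ideal including $I_1 \cap \CC$.
The relations $\leq_{\Gamma_1}$ and $\leq_{\Gamma_2}$ coincide on $\CC$, so $I_2 \cap \CC \subseteq I_1$.
Thus $I := (I_1, I_2)$ is a label for $\Gamma$.

By Lemma \ref{Lem:Order}.3, $A \notin I_1^{\Gamma_1}$.
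By the same clause, if $D \in I_2^{\Gamma_2} \cap \CC$, then $D \rhd C \in \Gamma_2$ for some $C \in I_1 \cap \CC$.
This formula lies in $\CC$, hence in $\Gamma_1$, and so $D \in I_1^{\Gamma_1}$.
Lemma \ref{Lem:Exist}, applied to $I^\Gamma$ and $A$, now provides $\Delta$.
\end{proof}

\begin{lem}\label{Lem:Chain}\leavevmode
\begin{enumerate}
	\item If $\Gamma \prec_I \Delta \prec_J \Theta$, then $\Theta$ omits $I$, and $\Gamma \prec_I \Theta$.
	\item There is no infinite chain $\Gamma^0 \prec_{I^1} \Gamma^1 \prec_{I^2} \cdots$.
\end{enumerate}
\end{lem}
\begin{proof}
First note that
\begin{equation}\label{Eq:Dia}
	\text{if } \Delta \prec_J \Theta \text{ and } A \in \Theta_i, \text{ then } \Diamond A \in \Delta_i.
\end{equation}
Otherwise $A \rhd \bot \in \Delta_i$, so that $A$ belongs to $J_i^{\Delta_i}$, which is disjoint from $\Theta_i$.

1. If $A \in I_i \cap \Theta_i$, then $\Diamond A \in I_i^{\Gamma_i} \cap \Delta_i$ by (\ref{Eq:Ideal}) and (\ref{Eq:Dia}), contrary to $\Gamma \prec_I \Delta$.
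So $\Theta$ omits $I$, and by (\ref{Eq:Ideal}) it omits $I^\Gamma$.

2. In such a chain, $\Gamma^n$ is final for every $n \geq 1$.
As $\Phi$ is finite, there are $m < n$, $i$ and $A$ such that $A \land \Box \neg A$ lies in both $\Gamma^m_i$ and $\Gamma^n_i$.
By 1 and (\ref{Eq:Dia}) we have $\Diamond A \in \Gamma^m_i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:CIP}}

\begin{proof}[Proof of Theorem \ref{Thm:CIP}]
Suppose that $A_0 \to B_0$ has no interpolant.
Then the set $\{C \in \CC : {} \vdash A_0 \to C\} \cup \{\neg B_0\}$ extends to an MCS $\Gamma^0_2$.
No $C \in \Gamma^0_2 \cap \CC$ satisfies $\vdash A_0 \to \neg C$, so $\{A_0\} \cup (\Gamma^0_2 \cap \CC)$ extends to an MCS $\Gamma^0_1$.
Thus $\Gamma^0$ is a pair.

Let $W$ be the set of all finite sequences $w = \seq{\Gamma^0, I^1, \Gamma^1, \ldots, I^n, \Gamma^n}$ with $n \geq 0$ and $\Gamma^0 \prec_{I^1} \Gamma^1 \prec_{I^2} \cdots \prec_{I^n} \Gamma^n$.
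We write $\hat{w}$ for the last pair of $w$.
Let $w R x$ mean that $w$ is a proper initial segment of $x$.
In that case let $I(w, x)$ be the label that immediately follows $w$ in $x$.
By Lemma \ref{Lem:Chain}.1,
\begin{equation}\label{Eq:Path}
	w R x \text{ implies } \hat{w} \prec_{I(w, x)} \hat{x}.
\end{equation}
Define
\begin{align*}
	x S_w y & :\iff w R x,\ w R y,\ I(w, x) = I(w, y), \text{ and } \hat{y} \text{ omits this label}; \\
	w \Vdash p & :\iff p \in \Phi_i \cap \hat{w}_i \text{ for some } i \in \{1, 2\}.
\end{align*}

The relation $R$ is transitive, and it is conversely well-founded by Lemma \ref{Lem:Chain}.2.
Each $S_w$ is visibly a transitive relation on $\{x : w R x\}$.
If $w R x R y$, then $x S_w y$ by (\ref{Eq:Path}) and Lemma \ref{Lem:Chain}.1.
If $L = \IL$, then $\vdash A \rhd A$ for all $A$, so $I^\Gamma = I$ for every label $I$ for $\Gamma$; hence $w R x$ implies $x S_w x$ by (\ref{Eq:Path}).
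By Fact \ref{Fact:Sound}, $L$ is valid in this frame.

We show by induction on $D \in \Phi_i$ that for all $w \in W$,
\[
	w \Vdash D \iff D \in \hat{w}_i.
\]
For a variable, this holds because $\hat{w}_1$ and $\hat{w}_2$ agree on $\CC$.
The Boolean cases are clear.
Let $D$ be $A \rhd B$.

Suppose $A \rhd B \in \hat{w}_i$, $w R x$ and $x \Vdash A$, and let $I := I(w, x)$.
Then $A \in \hat{x}_i$, so $B \notin I_i$ by (\ref{Eq:Path}).
Lemma \ref{Lem:Exist} gives a final pair $\Theta$ with $B \in \Theta_i$ which omits $I$.
By (\ref{Eq:Ideal}), $\hat{w} \prec_I \Theta$.
The extension $y$ of $w$ by $I, \Theta$ satisfies $x S_w y$ and $y \Vdash B$.
Hence $w \Vdash A \rhd B$.

Suppose $A \rhd B \notin \hat{w}_i$.
Apply Lemma \ref{Lem:Copy} to $\hat{w}$, and let $x$ be the extension of $w$ by the resulting $I, \Delta$.
Then $w R x$ and $x \Vdash A$.
If $x S_w y$, then $\hat{y}$ omits $I$, so $B \notin \hat{y}_i$ and $y \nVdash B$.
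Hence $w \nVdash A \rhd B$.

In particular $\seq{\Gamma^0} \Vdash A_0 \land \neg B_0$, and therefore $\nvdash A_0 \to B_0$.
\end{proof}

\subsection{A consequence of the proof}

The following refinement is not used later.
For $\GL$ it is due to Shamkanov \cite{Sha11}.
An occurrence of a subformula is \textit{positive} if it lies in an even number of left arguments of $\to$ and $\rhd$, and \textit{negative} otherwise.

\begin{thm}[Lyndon interpolation]
If $\vdash A_0 \to B_0$, then there is an interpolant $C$ such that each variable occurring positively (negatively) in $C$ occurs positively (negatively) in both $A_0$ and $B_0$.
\end{thm}
\begin{proof}
Eliminating $\Box$ by $\J{6}$ preserves signs.
Let $\CC_1$ be the set of formulas $C$ satisfying the stated condition on variables, and let $\CC_2 := \{C : \neg C \in \CC_1\}$.
Below, $\{i, j\} = \{1, 2\}$.
Both sets contain $\bot$ and $\top$ and are closed under $\land$ and $\lor$, and negation sends each into the other.
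If $D \in \CC_i$ and $C \in \CC_j$, then $D \rhd C$ and $(D \land \neg C) \rhd C$ are in $\CC_j$.

In Definition \ref{Def:Pair}, replace the two equalities involving $\CC$ by $\Gamma_i \cap \CC_i \subseteq \Gamma_j$ and $I_j \cap \CC_i \subseteq I_i$, for both values of $i$.
For MCSs, either of the two inclusions again implies the other.
Lemma \ref{Lem:Exist} and its proof hold with $\CC_i$ for $\CC$.
In Lemma \ref{Lem:Copy}, define $I_2$ from $I_1 \cap \CC_2$.
For $D \in \CC_1$ and $C \in I_1 \cap \CC_2$, the formulas $(D \land \neg C) \rhd C$ and $D \rhd C$ pass from $\Gamma_2$ to $\Gamma_1$.
This gives $I_2 \cap \CC_1 \subseteq I_1$ and $I_2^{\Gamma_2} \cap \CC_1 \subseteq I_1^{\Gamma_1}$, as required.
If there is no interpolant in $\CC_1$, choose $\Gamma^0_2$ as before using $\CC_1$, and then $\Gamma^0_1$ using $\CC_2$.
The frame is defined and verified as before.

Let $\Phi_i^+$ and $\Phi_i^-$ consist of the members of $\Phi_i$ having a positive, respectively negative, occurrence in $A_0$ (for $i = 1$) or in $\neg B_0$ (for $i = 2$).
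Put $w \Vdash p$ if and only if $p \in \Phi_i^+ \cap \hat{w}_i$ for some $i$.
Then $w \Vdash D$ for $D \in \Phi_i^+ \cap \hat{w}_i$, and $w \nVdash D$ for $D \in \Phi_i^- \setminus \hat{w}_i$.
For variables this holds because a variable in $\Phi_i^- \cap \Phi_j^+$ lies in $\CC_j$.
The case of $\to$ is clear, and the two arguments above for $A \rhd B$ use the induction hypothesis only in the directions now available.
So $A_0 \to B_0$ is false at $\seq{\Gamma^0}$.
\end{proof}

\section{The fixed point property}\label{Sec:FPP}

Theorem \ref{Thm:CIP}, Proposition \ref{Prop:Basic}.5 and Corollary \ref{Cor:UFP} give the following.

\begin{cor}\label{Cor:FPP}
The logics $\IL^-(\J{2}_+, \J{5})$ and $\IL$ have FPP.
\end{cor}

For $\ell$FPP we use the de Jongh--Sambin theorem \cite{Sam76}: every $\rhd$-free formula modalized in $p$ has a $\rhd$-free fixed point in $\GL$.
The idea of comparing $C \rhd B$ with $\Box \neg C$ under the assumption $\Box \neg B$ is taken from \cite{IKO24}.
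We combine it with an induction like the one familiar for $\GL$.

\begin{thm}\label{Thm:lFPP}
Every logic $L$ containing $\IL^-(\J{4}, \J{5})$ has $\ell$FPP.
\end{thm}
\begin{proof}
Let $A(p)$ be left-modalized in $p$.
We use induction on the number of occurrences of $\rhd$ that have $p$ in their scope.
If there are none, then $A(p)$ is obtained from a $\rhd$-free formula modalized in $p$ by substituting $p$-free formulas for its other variables, and the de Jongh--Sambin theorem applies.

Otherwise write $A(p) \equiv E(p, C(p) \rhd B)$, where $p \in v(C)$ and the fresh variable $r$ occurs exactly once in $E(p, r)$.
Then $p \notin v(B)$, and neither $p$ nor $r$ occurs in a right argument of $\rhd$ in $E$ or $C$.
By the induction hypothesis, choose in turn fixed points
\[
	G \ \text{ of } \ A'(p) :\equiv E(p, \Box \neg C(p)), \qquad
	F \ \text{ of } \ A''(p) :\equiv E(p, C(G) \rhd B).
\]
Whenever $L \vdash \Box \neg B \to X$, we also have $L \vdash \Box \neg B \to \boxdot X$.
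Therefore $\Box \neg B$ provably implies each of the following in turn:
\begin{align*}
	& C(G) \rhd B \leftrightarrow \Box \neg C(G) && \text{by $\J{4}$ and Proposition \ref{Prop:Basic}.1;} \\
	& A''(G) \leftrightarrow A'(G) && \text{by Lemma \ref{Lem:Subst} for the variable $r$;} \\
	& G \leftrightarrow A''(G) && \text{by the choice of $G$;} \\
	& F \leftrightarrow G && \text{by $\ell$UFP for $A''$;} \\
	& C(F) \leftrightarrow C(G) && \text{by Lemma \ref{Lem:Subst}.}
\end{align*}
Thus $L \vdash C(F) \to C(G) \lor \Diamond B$.
By $\J{5}$, $\J{3}$ and $\R{2}$ we obtain $L \vdash C(G) \rhd B \to C(F) \rhd B$, and the converse follows in the same way.
Hence $A(F)$ is equivalent in $L$ to $A''(F)$, and so to $F$.
Clearly $v(F) \subseteq v(A) \setminus \{p\}$.
\end{proof}

\section{Failure of $\ell$FPP, FPP and CIP}\label{Sec:CE}

As in \cite{IKO24}, we refute the existence of fixed points of $p \rhd q$ and $\top \rhd \neg p$ by models in which every formula is eventually constant while a fixed point would alternate.
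We choose frames on which $\rhd$ has a closed form, so that no case analysis is needed.

\subsection{Three counter models}

The models $M_1$, $M_2$ and $M_3$ have the set of natural numbers as their domain, and each variable is true exactly at $0$.
In $M_1$ and $M_3$, $n R x$ means $n > x$.
In $M_2$, it means $n > x > 0$.
We let $x S_n y$ hold if and only if $n R x$ and
\begin{align*}
	M_1: & \quad y = x, \text{ or } (y = 0 \text{ and } x < n - 1); \\
	M_2: & \quad y = x, \text{ or } x R y, \text{ or } (y = 0 \text{ and } x < n - 1); \\
	M_3: & \quad y = x, \text{ or } x R y, \text{ or } y = n - 1.
\end{align*}
By Fact \ref{Fact:Sound}, their frames validate $\CL$, $\IL^-(\J{1}, \J{5})$ and $\IL^-(\J{1}, \J{4}_+, \J{5})$, respectively.
Write $C^+$ for $C \lor \Diamond C$.
Directly from the definitions, for $n \geq 2$ we have $n \Vdash B \rhd C$ if and only if
\begin{equation}\label{Eq:Closed}
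\begin{aligned}
	M_1: & \quad n \Vdash \Box(B \to C), \text{ or } (0 \Vdash C \text{ and } n - 1 \Vdash B \to C); \\
	M_2: & \quad n \Vdash \Box(B \to C^+), \text{ or } (0 \Vdash C \text{ and } n - 1 \Vdash B \to C^+); \\
	M_3: & \quad n \Vdash \Box(B \to C^+), \text{ or } n - 1 \Vdash C.
\end{aligned}
\end{equation}

\begin{thm}\label{Thm:CE}
The formula $p \rhd q$ has no fixed point in $\CL$ or in $\IL^-(\J{1}, \J{5})$.
The formula $\top \rhd \neg p$ has no fixed point in $\IL^-(\J{1}, \J{4}_+, \J{5})$.
\end{thm}
\begin{proof}
In each of the models, the truth value of any formula at $n$ is constant for all large $n$.
This is clear for variables.
It holds for every formula $\Box D$, because if $\Box D$ is false at $n$, then it is false at all larger numbers.
It is preserved by Boolean connectives and, by (\ref{Eq:Closed}), by $\rhd$.

Suppose that $F \leftrightarrow F \rhd q$ is true throughout $M_1$ or $M_2$.
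We have $0 \Vdash q$.
At positive numbers, $q$ is false in $M_1$ and $q^+$ is false in $M_2$.
Also, for $B \equiv F$ and $C \equiv q$, the first alternative in (\ref{Eq:Closed}) implies the second.
So for all $n \geq 2$,
\[
	n \Vdash F \iff n - 1 \nVdash F.
\]
Suppose next that $F \leftrightarrow \top \rhd \neg F$ is true throughout $M_3$.
Since $0$ has no successor, $0 \Vdash F$ and $0 \nVdash (\neg F)^+$.
So the first alternative in (\ref{Eq:Closed}) fails, and we obtain the same equivalence.
In every case $F$ is not eventually constant, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main}}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
The positive assertions follow from Corollary \ref{Cor:UFP}, Theorem \ref{Thm:CIP}, Corollary \ref{Cor:FPP} and Theorem \ref{Thm:lFPP}, together with Proposition \ref{Prop:Basic}.5.
For the negative ones, let $L$ be one of the twelve logics.

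If $L \not\supseteq \IL^-(\J{4}_+)$, then $L \subseteq \IL^-(\J{1}, \J{5})$, and UFP fails by Proposition \ref{Prop:NoUFP}.

If $L \not\supseteq \IL^-(\J{4}_+, \J{5})$, then $L \subseteq \IL^-(\J{1}, \J{5})$ or $L \subseteq \CL$.
By Theorem \ref{Thm:CE}, $L$ lacks $\ell$FPP, and hence FPP.
By Corollary \ref{Cor:UFP}, it lacks CIP.

The remaining logics that do not contain $\IL^-(\J{2}_+, \J{5})$ are $\IL^-(\J{4}_+, \J{5})$ and $\IL^-(\J{1}, \J{4}_+, \J{5})$.
They lack FPP by Theorem \ref{Thm:CE}, and hence CIP by Corollary \ref{Cor:UFP}.
\end{proof}

\section{Concluding remarks}

The construction in Section \ref{Sec:CIP} separates the roles of the axioms.
The scheme $\J{2}_+$ makes $\leq_\Gamma$ a preorder compatible with $\rhd$, the scheme $\J{5}$ closes ideals under $\Diamond$, and L\"ob's axiom supplies final pairs.
The only effect of $\J{1}$ is to identify $I^\Gamma$ with $I$, which is why one proof serves both logics.

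The model we construct is in general infinite, which is harmless since only soundness is applied to it.
Our argument does not give the explicit fixed point $A(\top) \rhd B(\Box \neg A(\top))$ of $A(p) \rhd B(p)$, for which see \cite{DeJVis91,IKO24}.
It also does not give uniform interpolation, which holds for $\IL$ by \cite{HSS25}.

\end{document}
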